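# The Fourier–Mukai transform of a spherical period

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth affine spherical variety which is tempered and has no roots of type N. For homogeneous $X$, Hameister–Luo–Morrissey conjectured that the Fourier–Mukai transform of the Hitchin system carries the period sheaf of $X$ to a sheaf built from the dual group $G^\vee_X$. This is the Dolbeault form of relative Langlands duality. We prove it over the transversal part of the Hitchin base, without assuming homogeneity. We also settle their conjectures on the invariant theory of $T^*X$, one of which has to be corrected.

## 1. Introduction

Let $G$ be a connected complex reductive group. The Hitchin systems of $G$ and of its Langlands dual $G^\vee$ are generically dual to each other, by Donagi–Pantev [DP12] and Chen–Zhu [CZ17]. So one may ask for the Fourier–Mukai transforms of specific sheaves. For Higgs bundles of the real form $U(n,n)$, Hitchin [Hit16] used spectral data to propose an answer: the exterior algebra of the Dirac–Higgs bundle on the moduli space of $\mathrm{Sp}(2n)$. Baraglia–Schaposnik [BS16] predicted the support for any real form.

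Later, Ben-Zvi–Sakellaridis–Venkatesh [BZSV24] attached to a smooth affine spherical variety $X$ a module $S_X$ for its dual group. On this basis, Hameister–Luo–Morrissey [HLM24] extended Hitchin's proposal to all tempered affine $X=G/H$ without roots of type N. With $\mathfrak c=T^*X/\!\!/G$, their predictions are as follows.

- **(a)** The stabilizer group scheme is flat over the regular locus of $T^*X$.
- **(b)** Outside codimension two, the space of regular orbits is $\mathfrak c$ with a divisor doubled.
- **(c)** The determinant of $\mathfrak g_X^\vee$ acting on $S_X$ has a square root $\mathrm{Pf}$.
- **(d)** The doubled divisor is the divisor of $\mathrm{Pf}$.
- **(e)** The transform of the period sheaf is the direct image of a line bundle on a certain finite cover of the Higgs moduli space of $G_X^\vee$.
- **(f)** If $S_X=S^+\oplus(S^+)^*$, the transform is the exterior algebra of the Dirac–Higgs bundle of $S^+$.

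In [HLM24], statements (c), (d) and a version of (e) "modulo translations" are checked for six families of examples, while (e) and (f) are left open. Statement (a) was known for symmetric varieties [HM] and for strongly tempered ones. According to [HLM24], Ben-Zvi–Sakellaridis–Venkatesh have a proof of (d) in the strongly tempered case, and E. Chen has formulated (f) for more general Hamiltonian spaces and computed further cases.

In this paper we settle (a)–(f), and we do so for smooth affine $X$, homogeneous or not. Statements (a), (c) and (d) hold as they stand (Theorems 4.2 and 5.3). Statement (b) needs two corrections: over certain explicit divisors there is no regular orbit, and the two sheets may be interchanged by monodromy (Example 5.4). Once the cover in (e) is twisted by this monodromy, (e) is Theorem 7.2. Statement (f) holds up to two explicit normalizing line bundles (Theorem 7.3). Both theorems concern the dense open set of transversal points in the Hitchin base. We make no claim about its complement.

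The method comes from the construction of the dual group by Knop–Schalke [KS17]. They localize to rank at most two, replace each spherical root by its associated roots, and obtain $G_X^\vee$ by folding a subgroup $G_X^\wedge\subseteq G^\vee$. We first show that $T^*X$ can be localized in the same way: its Luna strata come from the faces of the weight cone of $X$ (Theorem 3.3). Faces of codimension one determine the regular orbits. Faces of codimension two show that $S_X$ is minuscule, which Sakellaridis–Wang [SW22] proved for homogeneous $X$ with $G_X^\vee=G^\vee$.

Next we fold regular centralizers. It turns out that the Fourier–Mukai formalism applies exactly when $G_X^\wedge=G^\vee$ (Proposition 7.1); a criterion in terms of the associated group was anticipated in [HLM24]. The classification of smooth affine spherical varieties is not used.

## 2. Notation

Fix a maximal torus and a Borel subgroup $T\subseteq B\subseteq G$, with unipotent radical $U$, simple roots $S$ and Weyl group $W$. We regard $\mathfrak t^*$ both as a subspace of $\mathfrak g^*$ and as the Cartan subalgebra of $\mathfrak g^\vee$.

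Let $X$ be a smooth affine spherical $G$-variety with open $B$-orbit $X^\circ$. The weights $\lambda$ of the $B$-semiinvariant rational functions $f_\lambda$ form a lattice $\Xi$ of rank $r$. Put $\mathfrak a^*=\Xi\otimes\mathbb C$. Let $A=T/T_1$ be the torus with character group $\Xi$. A $B$-stable prime divisor $D$ defines a cocharacter $\nu_D$ of $A$ by $\langle\lambda\mid\nu_D\rangle=\operatorname{ord}_Df_\lambda$. The *weight cone* $\Delta\subseteq\Xi\otimes\mathbb R$ is given by the inequalities $\nu_D\ge0$.

Let $\Sigma$ be the set of spherical roots, normalized to be primitive in the root lattice, and let $W_X$ be the little Weyl group. The elements of $W_X\Sigma$ are the *roots of $X$*. Their reflecting hyperplanes in $\mathfrak a^*$ are the *walls*.

We call $X$ *admissible* if it is tempered (every simple root moves some $D$) and has no roots of type N. Then $\Sigma\subseteq\Xi$ and $\dim X=\dim U+r$. By [Lun01], a root $\alpha\in S\cap\Sigma$ moves two divisors $D^\pm$, and
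$$\nu_{D^+}+\nu_{D^-}=\alpha^\vee|_\Xi,\qquad\langle\alpha\mid\nu_{D^\pm}\rangle=1 .$$
A root $\alpha\in S\setminus\Sigma$ moves one divisor $D$, and $\nu_D=\alpha^\vee|_\Xi$. Moreover, every $D$ is of one of three kinds:

- *toric*: it is $G$-stable or moved only by roots in $\Sigma$;
- *single*: it is moved by exactly one simple root, which is not in $\Sigma$;
- *double*: it is moved by exactly two orthogonal roots $\alpha,\alpha'\notin\Sigma$, and $\alpha+\alpha'\in\Sigma$.

For admissible $X$, every $\sigma\in\Sigma$ is a root of $G$ or a sum $\alpha+\alpha'$ as above. Its *associated roots* $\gamma$ are $\sigma$ in the first case and $\alpha,\alpha'$ in the second. Let $G_X$ be the reductive group with maximal torus $A$ and simple roots $\Sigma$, and let $G_X^\vee$ be its dual. We use the following results of [KS17, §§6, 7, 9].

- **(K1)** If $\gamma$ is associated to $\sigma$, then $\gamma^\vee|_\Xi=\sigma^\vee$. The $\gamma^\vee$ are the simple roots of a connected reductive subgroup $G_X^\wedge\subseteq G^\vee$ containing $T^\vee$.
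- **(K2)** The assignment $s_\sigma\mapsto\prod_\gamma s_\gamma$ embeds $W_X$ into $W$, compatibly with the action on $\Xi$.
- **(K3)** The map $A^\vee\to T^\vee$ extends to a homomorphism $\varphi:G_X^\vee\to G_X^\wedge$. It sends a root vector of $\sigma^\vee$ to a sum of non-zero root vectors, one for each associated $\gamma^\vee$.

Put $M=T^*X$, with moment map $\mu(x,\eta)(a)=-\eta(ax)$. By linearity, the form $d\log f_\lambda$ on $X^\circ$ is defined for all $\lambda\in\mathfrak a^*$. Its moment restricts to $\lambda$ on $\mathfrak b$. By Knop [Kno90, Kno94], the quotient $\chi:M\to\mathfrak c=M/\!\!/G$ is flat, and
$$\pi:\mathfrak a^*\to\mathfrak c,\qquad\pi(\lambda)=\chi(d\log f_\lambda(x))\quad(x\in X^\circ),$$
identifies $\mathfrak c$ with $\mathfrak a^*/W_X$.

By Luna's slice theorem [Lun73], $X=G\times^HV$ with $H$ reductive and $V$ an $H$-module. Hence $M=G\times^H\mathfrak m$, where
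$$\mathfrak m=\{(\xi,v,v^*)\in\mathfrak g^*\oplus V\oplus V^*\mid\xi(a)+v^*(av)=0\text{ for all }a\in\mathfrak h\}\cong\mathfrak h^\perp\oplus V\oplus V^* .$$
By *strata* we mean the Luna strata of $\mathfrak c=\mathfrak m/\!\!/H$. The stratum with stabilizer $H'$ has the irreducible closure $\chi(\mathfrak m^{H'})$, see [Sch80, §5].

## 3. Faces and strata

In this section $X$ need not be admissible. Let $F$ be a face of $\Delta$, generated as a cone by $\lambda_1,\dots,\lambda_k\in\Xi$, and put $f=\prod f_{\lambda_i}$. Let $P=LP_u$ be the standard parabolic such that the simple coroots of $L$ are those vanishing on $F$.

The local structure theorem [BLV86] gives $\{f\neq0\}=P_u\times Y$, where $Y$ is a smooth affine spherical $L$-variety with lattice $\Xi$. The Borel-stable divisors of $Y$ correspond to the $D$ with $\nu_D|_F=0$. Write $Y=L\times^{L_y}V_Y$, where $Ly$ is the closed orbit.

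For $\lambda\in\mathbb CF$, the form $d\log f_\lambda$ is regular and $P$-invariant on $\{f\ne0\}$. So the point
$$m_\lambda:=d\log f_\lambda(y)\in M$$
is fixed by $L_y$, and $\chi(m_\lambda)=\pi(\lambda)$ by continuity.

**3.1. Lemma.** *Let $\lambda$ lie in the relative interior of $F$. Then $Gm_\lambda$ is closed, with stabilizer $L_y$ and slice representation $(\mathfrak l/\mathfrak l_y)^*\oplus V_Y\oplus V_Y^*$. Near this orbit, $M$ is isomorphic to $G\times^LT^*Y$, étale locally over the quotients and compatibly with the maps from $\mathfrak a^*$. In particular, $\pi$ maps the relative interior of $F$ into one stratum.*

*Proof.* Write $\lambda=\sum c_i\lambda_i$ with all $c_i>0$. The orbit $Pm_\lambda$ is the graph of $d\log f_\lambda$ over $Py$, and $Py$ is closed in $\{f\ne0\}$. Along an arc in $Py$ whose limit lies in $\{f=0\}$, the form has residue $\sum c_i\operatorname{ord}f_{\lambda_i}>0$. So the lifted arc has no limit in $M$. Hence $Pm_\lambda$ is closed, and so is $Gm_\lambda$, because $G/P$ is complete.

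Let $\mathfrak l_0^*\subseteq\mathfrak l^*$ be the affine open set of elements whose semisimple part has its centralizer in $L$. The map $G\times^L\mathfrak l_0^*\to\mathfrak g^*$ is étale and preserves stabilizers. Moreover, $P_u\times\mathfrak l_0^*\cong\mathfrak l_0^*+\mathfrak p^\perp$.

Over $\{f\ne0\}$, the covectors whose moment vanishes on $\mathfrak p_u$ form $P_u\times T^*Y$. Therefore the preimage $(T^*Y)_0$ of $\mathfrak l_0^*$ is identified with an open subset of $\mu^{-1}(\mathfrak l_0^*)$. We obtain an étale map
$$G\times^L(T^*Y)_0\to M$$
which preserves stabilizers and, up to the action of $P_u$, the forms $d\log f_{\lambda'}$. Luna's fundamental lemma applies to it at $m_\lambda$.

Finally, translation by $d\log f_\lambda$ is an $L$-automorphism of $T^*Y$. So the stabilizer and the slice are those of the zero covector at $y$. ∎

The next lemma uses the shifting argument familiar from the theory of moment polytopes (cf. [Sja98]). We may choose a maximal compact subgroup $G_c$ meeting $T$ and $H$ in maximal compact subgroups. Put $H_c=H\cap G_c$ and choose an $H_c$-invariant Hermitian product on $V$. Then the conditions
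$$\xi(\mathfrak g_c)\subseteq i\mathbb R,\qquad v^*=(\,\cdot\,,v)$$
define an $H_c$-stable real form $\mathfrak m_{\mathbb R}$ of the module $\mathfrak m$.

**3.2. Lemma.** $\chi(\mathfrak m_{\mathbb R})\subseteq\pi(\Delta)$.

*Proof.* For $m=(\xi,v,v^*)\in\mathfrak m_{\mathbb R}$, let $\lambda=k\xi$ with $k\in G_c$ be the dominant conjugate of $\xi$. The map $m\mapsto\lambda$ is semialgebraic and takes values in $W\mathfrak a^*$. It has rank $r$ on a dense open set, since $\mathfrak m_{\mathbb R}$ is Zariski dense in $\mathfrak m$. So for a dense set of points $m$, the weight $\lambda$ is rational and not on the boundary of $\Delta$. As $\pi(\Delta)$ is closed, it suffices to treat these points.

Let $N\lambda$ be integral. In the irreducible $G$-module $V_{N\lambda}$ choose a highest weight vector $u_0$ with $\|u_0\|^2=1/N$. Then $u=k^{-1}u_0$ satisfies $\xi(a)=(au,u)$ for all $a\in\mathfrak g$. Thus
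$$(av,v)+(au,u)=0\qquad\text{for all }a\in\mathfrak h .$$
By Kempf–Ness [KN79], the $H$-orbit of $(v,u)$ in $V\oplus V_{N\lambda}$ is closed. It is disjoint from $V\oplus0$. So there is an $H$-invariant polynomial $h$, homogeneous of degree $n>0$ in the second variable, with $h(v,u)\ne0$.

The function $[g,v']\mapsto h(v',g^{-1}u_0)$ on $X$ is regular and $B$-semiinvariant of weight $nN\lambda$. It does not vanish at $x=[k,v]$. Hence $\lambda$ lies in $\Delta$, and therefore in its interior. The function then vanishes on every $B$-stable divisor, so $x\in X^\circ$.

A covector at such a point is determined by the restriction of its moment to $\mathfrak b$. Therefore $km=d\log f_\lambda(x)$ and $\chi(m)=\pi(\lambda)$. ∎

**3.3. Theorem.** *The closure of every stratum is of the form $\pi(\mathbb CF)$ for a face $F$ of $\Delta$.*

*Proof.* Let $\mathfrak s$ be the stratum with stabilizer $H'$. After conjugation, $H'\cap H_c$ is maximal compact in $H'$. Then $\mathfrak m^{H'}\cap\mathfrak m_{\mathbb R}$ is Zariski dense in $\mathfrak m^{H'}$. By Lemma 3.2, $\mathfrak s\cap\pi(\Delta)$ is dense in $\mathfrak s$. By Lemma 3.1, this set is a finite union of images of relatively open faces. One of them is dense. ∎

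## 4. The regular quotient

From now on $X$ is admissible. We call it *free* if the $\nu_D$ are linearly independent.

One can always pass to a free variety. Choose a homomorphism from $H$ to a torus $T'$ whose map on characters has finite cokernel. Put $X'=(G\times T')\times^HV$. This $T'$-torsor over $X$ is admissible, with the same spherical roots. It is free, because its Picard group is finite. Translating $\xi$ by suitable $H$-fixed vectors gives an isomorphism
$$\mathfrak m'\cong\mathfrak m\times\mathfrak t'^*,\tag{4.1}$$
where $H$ acts trivially on $\mathfrak t'^*$ and the second projection is the moment map of $T'$. So $\mathfrak c'\cong\mathfrak c\times\mathfrak t'^*$, compatibly with strata and orbits. The inclusion of $\mathfrak c\times0$ is induced by $\mathfrak a^*\subseteq\mathfrak a'^*$.

For $F=\Delta$ we have $L=T$ and $Y=A$. So over the open stratum every fiber of $\chi$ is a single orbit $G/T_1$. Orbits of this dimension are called *regular*, and their union is denoted by $M^{\rm reg}$.

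If $X$ is free, every $D$ defines a facet of $\Delta$. For $\nu=\nu_D$ let $T_\nu\subseteq T$ be the preimage of $\nu(\mathbf G_m)$.

**4.1. Lemma.** *Let $X$ be free. Up to trivial summands, the slice at the facet of $D$ is as follows. In each case its quotient map is a non-degenerate quadratic form.*

| $D$ | acting group | slice | regular orbits in the fiber |
|---|---|---|---|
| toric | $T_\nu/T_1=\mathbf G_m$ | $\mathbb C_1\oplus\mathbb C_{-1}$ | 2 |
| double | $\mathrm{PGL}(2)$ | $\mathfrak{sl}(2)$ | 1 |
| single, $\alpha\notin\mathfrak a^*$ | $\mathrm{GL}(2)$ | $T^*\mathbb C^2$ | 1 |
| single, $\alpha\in\mathfrak a^*$ | finite extension of $\mathrm{SL}(2)$ | $T^*\mathbb C^2$ | 0 |

*In the toric case, $\nu$ is primitive and is not proportional to the restriction of a coroot of $G$.*

*Proof.* Let $D$ be toric. By freeness, no simple coroot vanishes on the facet. Hence no coroot does, and $L=T$. So $Y$ is a smooth affine toric variety for $A$ with one invariant divisor, that is, $Y=\mathbb A^1\times\mathbf G_m^{r-1}$. This gives the first line and the last assertion.

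In the other cases the simple roots of $L$ are those moving $D$. Let $L_0$ be the simply connected cover of $[L,L]$. The ring $\mathbb C[Y]^{L_0}$ is spanned by the units $f_\lambda$ with $\langle\lambda\mid\nu\rangle=0$. So $Y$ is a homogeneous fiber bundle over a torus of dimension $r-1$. Its fiber $Y_0$ is smooth and has only constant $L_0$-invariants. Therefore $Y_0=L_0\times^{H_0}V_Y$ with $H_0$ reductive.

If $D$ is single, then $L_0=\mathrm{SL}(2)$ and $\dim Y_0=2$. The group $H_0$ is neither a maximal torus nor its normalizer, since $\alpha\notin\Sigma$. Thus $Y_0=\mathbb C^2$. The group $T_1$ acts trivially on the lowest weight line, so its determinant on $\mathbb C^2$ is $\alpha$. This character has finite order on $T_1$ exactly when $\alpha\in\mathfrak a^*$. On the three-dimensional null cone of $T^*\mathbb C^2$, the group $\mathrm{GL}(2)$ has a dense orbit, while all $\mathrm{SL}(2)$-orbits have dimension at most two.

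If $D$ is double, then $L_0=\mathrm{SL}(2)^2$, both factors act non-trivially, and $\dim Y_0=3$. Suppose $H_0$ contains a factor. Then $\dim V_Y\geq2$, which forces $H_0=L_0$ and $\dim V_Y=3$. But both factors cannot act non-trivially on a three-dimensional module. So $H_0^\circ$ is a diagonal subgroup and $V_Y=0$. The diagonal is self-normalizing in $\mathrm{PGL}(2)^2$, which gives the second line. ∎

By Theorem 3.3 and (4.1), the table contains the slices at all strata of codimension one, whether $X$ is free or not.

Let $Q\subseteq M^{\rm reg}$ be the preimage of a Kostant slice of $\mathfrak g^*$. Let $J$ be the regular centralizer group scheme of $G$, pulled back from $\mathfrak t^*/W$ to $\mathfrak c$. It acts on $Q$.

**4.2. Theorem.** *On $M^{\rm reg}$ the map $\chi$ is smooth, $\mu$ takes regular values, and the stabilizer group scheme is smooth.*

*Proof.* By Lemma 4.1 and the flatness of $\chi$, the critical locus of $\chi$ has codimension at least two.

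Let $m\in M^{\rm reg}$. Choose a smooth locally closed $N\ni m$ of dimension $r$ such that $G\times N\to M$ is smooth. The preimage of the critical locus is $G\times N_0$, where $N_0$ is the zero set of the Jacobian determinant of $\chi|_N$. Since $N_0$ cannot be a divisor, it is empty.

General orbits are coisotropic, as they contain the Lagrangian graphs of the forms $d\log f_\lambda$. By continuity, $Gm$ is coisotropic. With $\xi=\mu(m)$ we get
$$\mathfrak g_\xi/\mathfrak g_m=\mathfrak gm\cap(\mathfrak gm)^\perp=(\mathfrak gm)^\perp .$$
Hence $\dim\mathfrak g_\xi=\dim T_1+r=\dim T$, and $\xi$ is regular.

It follows that $G\times Q\to M^{\rm reg}$ is smooth and surjective. So $Q\to\mathfrak c$ is smooth of relative dimension $r$. All $J$-orbits in $Q$ have dimension $r$. Therefore the action map $J\times_{\mathfrak c}Q\to Q\times_{\mathfrak c}Q$ is smooth. Its pullback to the diagonal is the stabilizer group scheme over $Q$. ∎

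The proof also shows that $[M^{\rm reg}/G]=[Q/J]$, and that the orbit space $\mathfrak R=Q/J$ is an algebraic space étale over $\mathfrak c$. This is the *regular quotient*.

## 5. The Pfaffian

**5.1. Definition.** For free $X$ put
$$\Theta=W_X\{\pm\nu_D\mid D\text{ toric}\}.$$
Let $S_X$ be the sum of the irreducible $G_X^\vee$-modules whose highest weights are the dominant elements of $\Theta$. In general, $\Theta$ denotes the set attached to $X'$, and $S_X$ is the restriction of $S_{X'}$ to $G_X^\vee$.

This is the tempered case of the construction in [BZSV24, §4]. There, among the weights coming from colors, only the maximal ones are kept. By the next result this makes no difference.

**5.2. Proposition.** *All elements of $\Theta$ are minuscule.*

*Proof.* We may assume that $X$ is free and that $\nu=\nu_D$ with $D$ toric. Let $\beta$ be a root of $X$. We have to show $|\langle\beta\mid\nu\rangle|\le1$.

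By Lemma 4.1, $\nu$ and $\beta^\vee$ span a plane $\Pi$. Let $\lambda$ be a general point of $\Pi^\perp$. Then $\pi(\lambda)$ lies either in the stratum of $D$ or in a stratum of codimension two.

*Case 1: $\pi(\lambda)$ lies in the stratum of $D$.* Form $m=m_\lambda$ with respect to the facet of $D$. It is fixed by $T_\nu$. The fiber over $\pi(\lambda)$ consists of two regular orbits and the closed one. So $m$ lies on the closed orbit, and $\mathfrak g_m=\mathfrak t_\nu$.

The $T_\nu$-module $T_{m_\lambda}M$ does not depend on $\lambda\in\nu^\perp$. Hence the weights of $T_\nu^\circ$ on the slice at $m$ lie in $\{0,\pm\varepsilon\}$. Here $\varepsilon$ is the character which is trivial on $T_1$ and satisfies $\langle\varepsilon\mid\nu\rangle=1$.

Put $\xi=\mu(m)$. Since $\mathfrak g_\xi/\mathfrak g_m$ embeds into the dual $(\mathfrak gm)^\perp$ of the slice, the weights on $\mathfrak g_\xi$ lie in the same set. The element $\xi\in\lambda+\mathfrak b^\perp$ is fixed by $T_\nu^\circ$. So its semisimple part is conjugate to $\lambda$ under the centralizer of $T_\nu^\circ$. Its nilpotent part has a non-zero kernel on every weight space of the centralizer of the semisimple part. Therefore all weights of $T_\nu^\circ$ on $\mathfrak g_\lambda$ lie in $\{0,\pm\varepsilon\}$. In other words, every root $\delta$ of $G$ with $\langle\lambda\mid\delta^\vee\rangle=0$ lies in $\mathfrak a^*$ and satisfies $|\langle\delta\mid\nu\rangle|\le1$.

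Write $\beta=w\sigma$ with $\sigma\in\Sigma$, and let $\gamma$ be associated to $\sigma$. By (K1) and (K2) we may take $\delta=w\gamma$. The case $\sigma=\alpha+\alpha'$ is excluded, because then $\gamma\notin\mathfrak a^*$. So $\gamma=\sigma$ and $\delta=\beta$.

*Case 2: $\pi(\lambda)$ lies in a stratum of codimension two.* By Theorem 3.3, after conjugating $(\nu,\beta)$ by $W_X$ we have $\Pi^\perp=\mathbb CF$ for the face $F$ of two divisors $D_1,D_2$.

The corresponding variety $Y$ is admissible and free. By Lemma 3.1, the image of $\nu^\perp$ in $T^*Y/\!\!/L$ is a divisor with two regular orbits over its general point. Apply Theorem 3.3 and Lemma 4.1 to $Y$. After a further conjugation, which fixes $F$, we may assume that $\nu=\pm\nu_{D_1}$ and that $D_1$ is toric.

The root $\beta$ is a combination of spherical roots supported in $L$. The simple roots of $L$ are those which move no divisor other than $D_1,D_2$. So $D_2$ cannot be single. If $D_2$ is toric, then $\beta=\pm\alpha$, where $\alpha$ moves both divisors, and we are done.

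Let $D_2$ be double. Then $\beta=\pm\sigma$ with $\sigma=\alpha+\alpha'$. Assume $\langle\sigma\mid\nu\rangle\ne0$, and let $\kappa$ be a highest weight of $\mathbb C[Ly]$. Then $-s_\sigma\kappa$ is one too, as $L_y$ is reductive. Both are orthogonal to $\nu$, because $Ly\subseteq D_1$. This forces $\langle\kappa\mid\sigma^\vee\rangle=0$.

Hence $Ly$ is a torus of dimension $r-2$, and $V_Y$ is a four-dimensional non-trivial $\mathrm{SL}(2)^2$-module. Since $\alpha^\vee=\alpha'^\vee$ on $\Xi$, it is the space of $2\times2$ matrices. On it, $D_1$ is $\{\det=0\}$, and $f_\sigma=x^2/\det$ for a matrix entry $x$. So $\langle\sigma\mid\nu_{D_1}\rangle=-1$. ∎

Choose one element from each pair $\pm\nu$ in $\Theta$, and let $\mathrm{Pf}\in\mathbb C[\mathfrak a^*]$ be the product of these linear forms.

**5.3. Theorem.**

*i) The polynomial $\mathrm{Pf}$ is $W_X$-invariant and defines a reduced divisor in $\mathfrak c=\mathfrak g_X^\vee/\!\!/G_X^\vee$. The determinant of $\mathfrak g_X^\vee$ on $S_X$ is $\pm\mathrm{Pf}^2$.*

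*ii) Outside codimension two, the fiber of $\mathfrak R\to\mathfrak c$ has two points over $\{\mathrm{Pf}=0\}$. It is empty over $\pi(\{\alpha^\vee=0\})$ for $\alpha\in(S\setminus\Sigma)\cap\mathfrak a^*$. Elsewhere it is one point.*

*Proof.* By Proposition 5.2 the weights of $S_X$ are indexed by $\Theta$. This gives the determinant.

Let $X$ be free. Then ii) follows from Theorem 3.3 and Lemma 4.1. Let $h\in\mathbb C[\mathfrak c]$ be a reduced equation of the divisor with two regular orbits. Its preimage in $\mathfrak a^*$ is the union of the hyperplanes $\nu^\perp$. Different pairs $\pm\nu$ give different hyperplanes, since the $\nu$ are primitive. None of them is a wall. So $\pi^*h$ has simple zeros and is a scalar multiple of $\mathrm{Pf}$.

In general, (4.1) shows that the divisors for $X'$ are the products of those for $X$ with $\mathfrak t'^*$. Now restrict to $\mathfrak c\times0$. ∎

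**5.4. Example.** Both corrections to (b) are necessary.

For $X=\mathrm{SL}(3)/\mathrm{SL}(2)$ we have $\mathfrak m=\mathbb C\oplus T^*\mathbb C^2$. There is no regular orbit over the divisor $v^*(v)=0$.

For $X=\mathrm{PGL}(2)^3/\mathrm{PGL}(2)$ we have $\mathfrak m=\mathfrak{sl}(2)^2$, and $\mathrm{Pf}$ is the Gram determinant. It is irreducible on $\mathfrak c$. It stays irreducible on $\mathfrak m$, because $H$ is connected and semisimple. So monodromy interchanges the two sheets.

## 5. Folding regular centralizers

If $\gamma$ is associated to $\sigma$ and $w\in W_X$, we say that $w\gamma$ is associated to $w\sigma$.

**6.1. Lemma.** *Every root of $G_X^\wedge$ vanishes on exactly one wall. The roots vanishing on the wall of $\beta$ are the $\pm\gamma^\vee$ with $\gamma$ associated to $\beta$.*

*Proof.* By (K1), the open dominant chamber of $W_X$ lies in that of $G_X^\wedge$. By (K2), no root of $G_X^\wedge$ vanishes at a point of any open chamber of $W_X$. So its kernel in $\mathfrak a^*$ is a wall. After conjugation this is the wall of some $\sigma\in\Sigma$. The root is then a combination of the simple roots $\gamma^\vee$ associated to $\sigma$, and these are orthogonal. ∎

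For a torus such as $T$, with an action of $W_X$, put
$$J^1(T)=(\operatorname{Res}_{\mathfrak a^*/\mathfrak c}T)^{W_X}.$$
This is a smooth group scheme over $\mathfrak c$. By [DG02] and [Ngô10, §2.4], the regular centralizer $J_X$ of $G_X$ is the open subgroup of $J^1(A)$ whose sections $t$ satisfy $\beta(t)=1$ on the wall of each root $\beta$. The same description for $G$, restricted to $\mathfrak a^*$, yields a homomorphism
$$\iota:J\to J^1(T).$$
It is generically an isomorphism.

**6.2. Proposition.** *Up to a scalar, the determinant of $\operatorname{Lie}\iota$ is the product of the positive roots of $G^\vee$ which are not roots of $G_X^\wedge$.*

*Proof.* Pull back to $\mathfrak a^*$ and map both Lie algebras to $\mathfrak t\otimes\mathcal O$. For $J$, this map is given by the differentials of the basic $W$-invariants. So its determinant is the product of all positive roots of $G^\vee$.

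For $J^1(T)$, the determinant vanishes only on walls. Its order along the wall of $\beta$ is the dimension of the $(-1)$-eigenspace of $s_\beta$ on $\mathfrak t$. By (K2), this is the number of roots associated to $\beta$. Now apply Lemma 6.1. ∎

For the rest of this section assume $G_X^\wedge=G^\vee$. Then $S$ is the set of roots associated to elements of $\Sigma$, so there are no single divisors. Moreover, $\iota$ is étale and birational, hence an open immersion.

Let $\mathfrak c^1$ be the image of the points lying on at most one wall. Over $\mathfrak c^1$, the subgroup $J\subseteq J^1(T)$ is defined by the conditions $\gamma(t)=1$ on each wall, for the associated roots $\gamma$. The regular centralizers $J^\vee\subseteq J^1(T^\vee)$ and $J_X^\vee\subseteq J^1(A^\vee)$ of the dual groups are described in the same way.

A group scheme of this kind acting on $T^*X$ was first constructed by Knop [Kno96]. We need the following precise statement.

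**6.3. Proposition.** *Over $\mathfrak c^1$, the projection $T\to A$ induces a smooth surjection $J\to J_X$. The action of $J$ on $Q$ factors through $J_X$ and makes $Q\to\mathfrak R$ a $J_X$-torsor.*

*Proof.* The map is defined because $\sigma$ is the sum of its associated roots. It is smooth because $\mathfrak t\to\mathfrak a$ has an equivariant splitting.

For surjectivity we must show that $\bigcap_\gamma\ker\gamma\subseteq T$ maps onto $\ker\sigma\subseteq A$. This is clear if $\gamma=\sigma$. If $\sigma=\alpha+\alpha'$, a lift $t$ satisfies $\alpha(t)\alpha'(t)=1$. Multiplying by an element of $(\alpha^\vee-\alpha'^\vee)(\mathbf G_m)\subseteq T_1$, we can make both factors equal to $1$.

The kernel and the stabilizer group scheme are closed subgroups of $J\times_{\mathfrak c}Q$. Both are flat over $Q$, the latter by Theorem 4.2. At general points both are $T_1\subseteq T$. So they coincide. ∎

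Consider the arrangement in $\mathfrak a^*$ formed by the walls and the hyperplanes $\nu^\perp$, $\nu\in\Theta$. Let $\mathfrak c^\circ$ be the image of the points lying on at most one member. Every facet of $\Delta$ spans a member. So by Theorem 3.3, $\mathfrak c^\circ$ meets only strata of codimension at most one.

Let $c\in\mathfrak c^\circ$ with $\mathrm{Pf}(c)=0$. A *label* at $c$ is a $W_X$-orbit of pairs $(\lambda,\nu)\in\pi^{-1}(c)\times\Theta$ with $\langle\lambda\mid\nu\rangle=0$.

There are exactly two labels, and they are interchanged by $\nu\mapsto-\nu$. Off the walls this holds because $\mathrm{Pf}$ has a simple zero at $\lambda$. On the wall of a reflection $s$, the zero is double and $\nu|_\Xi$ is proportional to the coroot. Thus $s\nu\ne\nu$, while $s\nu\ne-\nu$ by Lemma 4.1 for $X'$. So the weights vanishing at $\lambda$ are $\pm\nu$ and $\pm s\nu$.

The next lemma compares the two sheets. The transition function is the one used by Teleman [Tel21] to glue Coulomb branches. We write $t^\nu$ for the value of $\nu$ at $t$, and $W_\lambda$ for the stabilizer of $\lambda$ in $W_X$.

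**6.4. Lemma.** *The two points of $\mathfrak R$ over $c$ correspond to the two labels, continuously in $c$, in the following way. Let $q_+,q_-$ be local sections of $Q\to\mathfrak c$ through the sheets labelled $(\lambda,\nu)$ and $(\lambda,-\nu)$. Then $q_+=jq_-$, where, up to a regular section of $J_X$,*
$$j=\prod_{w\in W_\lambda}\langle\,\cdot\mid w\nu\rangle^{w\nu}\qquad\text{near }\lambda.\tag{6.1}$$

*Proof.* We work on $X'$, near the point $c\in\mathfrak c\subseteq\mathfrak c'$. The assertion for $X$ follows by restricting to $\mathfrak c$ and dividing by $T'$.

The ratio $j$ of two sections through different sheets is a $W_\lambda$-equivariant meromorphic map from $\mathfrak a'^*$ to $A'$. It is regular where $\mathrm{Pf}\ne0$. We compute its divisor along $\nu^\perp$, and by equivariance we may take $\nu=\nu_D$.

Near a general point of $\nu^\perp$, the Kostant slice is conjugate to $\mathfrak t^*$. So the proof of Lemma 3.1 identifies $Q$ with the regular part of $T^*(\mathbb A^1\times\mathbf G_m^{r'-1})$, where $r'$ is the rank of $X'$. Here $\langle\,\cdot\mid\nu\rangle=uv$ for coordinates $u,v$ on $T^*\mathbb A^1$, and the sheets are $u\ne0$ and $v\ne0$. The sections $u=1$ and $v=1$ differ by $(uv)^{\pm\nu}$. So the divisor of $j$ along $\nu^\perp$ is $\pm\nu$.

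We define the labels by this sign. By equivariance, the quotient of $j$ by the product (6.1) is then a regular section of $J^1(A')$. If $\lambda$ lies on the wall of $\beta$, the quotient satisfies $\beta(t)=1$ on that wall wherever $\mathrm{Pf}\ne0$. On $X'$ this is a dense subset of the wall. So the quotient lies in $J_{X'}$. ∎

**6.5. Lemma.** *Every $J_X$-torsor on $\mathfrak c^\circ$ is trivial, and $J_X(\mathfrak c^\circ)$ is the center of $G_X$.*

*Proof.* The torsor gives a $W_X$-equivariant $A$-torsor $E$ on $\pi^{-1}(\mathfrak c^\circ)$, together with a trivialization of $\beta(E)$ on the wall of each root $\beta$. Its sections are the invariant sections $e$ of $E$ with $\beta(e)=1$ on each wall.

The complement of $\pi^{-1}(\mathfrak c^\circ)$ in $\mathfrak a^*$ has codimension at least two. So $E$ has a section $e$, unique up to a constant in $A$. In particular, $s_\beta(e)/e$ is constant. On the wall of $\beta$ it equals $\beta^\vee(\beta(e))^{-1}$. Hence $\beta(e)$ is constant on that wall.

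Since $\Sigma$ is linearly independent, we can rescale $e$ such that $\sigma(e)=1$ for all $\sigma\in\Sigma$. This determines $e$ up to the center of $G_X$. Now $e$ is fixed by the simple reflections. So it is invariant, and $\beta(e)=1$ for all $\beta$ by conjugation. ∎

## 7. The period sheaf

Let $C$ be a smooth projective curve of genus $g\ge2$. Let $\mathbb L$ be the canonical bundle or a line bundle of degree at least $2g$, with a fixed square root. For a stack with a $\mathbf G_m$-action, let $\Gamma$ denote the stack of sections of its twist by $\mathbb L$. Put
$$\mathcal M=\Gamma[M/G],\qquad\mathcal M_G=\Gamma[\mathfrak g^*/G],\qquad\mathcal A=\Gamma(\mathfrak c),$$
where $\mathbf G_m$ scales the cotangent fibers. The Higgs moduli stacks $\mathcal M_{G^\vee}$ and $\mathcal M_{G_X^\vee}$ are defined with the adjoint representations. The moment map induces $p:\mathcal M\to\mathcal M_G$, and $p_*\mathcal O_{\mathcal M}$ is the *period sheaf*.

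For $a\in\mathcal A$, let $\widetilde C\to C$ be the pullback of $\pi$. Let $\mathcal P_G$ and $\mathcal P_X$ be the Picard stacks of torsors under $a^*J$ and $a^*J_X$.

Recall that a *Beilinson 1-motive* is a Picard stack filtered by the classifying stack of a diagonalizable group, an abelian variety, and a finitely generated group. Statements (e) and (f) are made in [HLM24] under a hypothesis which implies that $\mathcal P_G$ is of this kind for general $a$.

**7.1. Proposition.** *For general $a$, the stack $\mathcal P_G$ is a Beilinson 1-motive if and only if $G_X^\wedge=G^\vee$.*

*Proof.* The curve $\widetilde C$ is smooth and connected. So the torsors under $a^*J^1(T)$, or under any of its open subgroup schemes, form a Beilinson 1-motive (cf. [Ngô10, §4.8]). This proves one direction.

Let $n=\frac12\dim G^\vee/G_X^\wedge>0$. By Proposition 6.2, the cokernel of $a^*\iota$ is an affine group of dimension $n\deg\mathbb L$. It maps to the coarse moduli space of $\mathcal P_G$. The kernel of this map is a quotient of $T^{W_X}/Z(G)$. By (K2), the dimension of the latter is the difference of the semisimple ranks of $G^\vee$ and $G_X^\wedge$, which is at most $n$. Since $\deg\mathbb L\ge2$, the coarse space contains an affine group of positive dimension. ∎

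From now on assume $G_X^\wedge=G^\vee$. Let $\mathcal A^\natural$ be the set of all $a$ which take values in $\mathfrak c^\circ$ and are transversal to the image of the arrangement. It is open and dense by Bertini's theorem. All stacks are pulled back to $\mathcal A^\natural$.

By Lemma 6.1, every Higgs field over $\mathcal A^\natural$ reduces locally to a Levi subgroup with at most two simple factors. These have type $\mathsf A_1$ and their discriminants have simple zeros, so the field is everywhere regular. Thus the Kostant sections identify $\mathcal M_G$, $\mathcal M_{G^\vee}$ and $\mathcal M_{G_X^\vee}$ with the stacks of torsors under $J$, $J^\vee$ and $J_X^\vee$.

We recall the duality. For $\tilde x\in\widetilde C$ and a cocharacter $\nu$ of $A$, let $\mathrm{AJ}(\tilde x,\nu)\in\mathcal P_X$ be the norm of the $A$-torsor $\mathcal O(\tilde x)^\nu$. Pull back a multiplicative line bundle along $\mathrm{AJ}$. The result is an equivariant $A^\vee$-torsor on $\widetilde C$. It carries trivializations at the ramification points, which come from the triviality of $\mathrm{AJ}(\tilde x,\beta^\vee)$ for $s_\beta\tilde x=\tilde x$. By [DP12] and [CZ17, §3], this gives an isomorphism
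$$\mathcal P_X^D:=\operatorname{Hom}(\mathcal P_X,B\mathbf G_m)\xrightarrow{\ \sim\ }\mathcal M_{G_X^\vee}.$$
In particular, the Poincaré pairing satisfies
$$\langle\mathrm{AJ}(\tilde x,\nu),E\rangle=\nu(E)_{\tilde x}.\tag{7.1}$$
The same construction, with $T$ and the associated roots, gives the identification $\mathcal P_G^D\cong\mathcal M_{G^\vee}$ through which the conjecture is stated in [HLM24].

A Beilinson 1-motive $\mathcal P$ has a Fourier–Mukai equivalence $\mathrm{FM}$ from sheaves on $\mathcal P$ to sheaves on $\mathcal P^D$. For a homomorphism $h$ one has
$$\mathrm{FM}\circ h_*=(h^D)^*\circ\mathrm{FM},\qquad\mathrm{FM}\circ\mathrm{FM}=(-1)^*[-n],\tag{7.2}$$
where $n$ is the dimension of the abelian part ([CZ17, App. A], [HLM24, §2]). The second formula involves a line bundle from the base. It is trivial here, since $\mathcal A^\natural$ is open in an affine space.

Let $Z\to\mathcal A^\natural$ parametrize the choices of a label at each zero of $\mathrm{Pf}(a)$. This cover is finite étale, and it is defined by $W_X$ and $\Theta$ alone. Étale locally on $\mathcal A^\natural$, it is the cleaved cover of [HLM24]. Let
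$$p^\vee:\mathcal M_{G_X^\vee}\times_{\mathcal A^\natural}Z\to\mathcal M_{G^\vee}$$
be induced by $\varphi$. Let $d$ be the difference between the dimensions of the abelian parts of $\mathcal P_G$ and $\mathcal P_X$.

By Lemma 6.4, a point $z\in Z$ is the same as a lift of $a$ to $\mathfrak R$. So $b(z)=z^*Q$ defines a morphism $b:Z\to\mathcal P_X$.

**7.2. Theorem.** *Let $X$ be admissible with $G_X^\wedge=G^\vee$. Let $\mathcal L$ be the line bundle on $\mathcal M_{G_X^\vee}\times_{\mathcal A^\natural}Z$ with fibers $\langle b(z),E\rangle$. Then, over $\mathcal A^\natural$,*
$$\mathrm{FM}(p_*\mathcal O_{\mathcal M})\cong p^\vee_*\mathcal L[-d].$$

*Proof.* A section of $[M/G]$ over a transversal $a$ cannot meet a critical point of $\chi$. In the toric and double cases of Lemma 4.1, all other points are regular. So $\mathcal M=\Gamma[Q/J]$.

By Proposition 6.3, a point of this stack consists of a $J$-torsor, a lift $z$ of $a$, and an isomorphism of the induced $J_X$-torsor with $z^*Q$. Writing $f:\mathcal P_G\to\mathcal P_X$ for the induced map, we get
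$$\mathcal M=\mathcal P_G\times_{\mathcal P_X}Z .$$
The map $f$ is smooth, since $J\to J_X$ is smooth and $C$ is a curve. Hence $p_*\mathcal O_{\mathcal M}=f^*b_*\mathcal O_Z$.

Applying (7.2) to $h=f^D$ gives
$$\mathrm{FM}\circ f^*=f^D_*\circ\mathrm{FM}[-d].$$
Moreover, $\mathrm{FM}(b_*\mathcal O_Z)$ is the direct image of $\mathcal L$ on $\mathcal M_{G_X^\vee}$. It remains to identify $f^D$ with the map induced by $\varphi$.

Norms commute with $T\to A$. So $f$ intertwines the two Abel–Jacobi maps, with their equivariant structures. By (K1), it takes the trivialization of $\mathrm{AJ}(\tilde x,\gamma^\vee)$ to that of $\mathrm{AJ}(\tilde x,\beta^\vee)$ whenever $\gamma$ is associated to $\beta$. Therefore $f^D$ is extension of the structure group along the map $J_X^\vee\to J^\vee$ given by $A^\vee\to T^\vee$.

By (K3), $\varphi$ sends a sum of simple root vectors to a sum of simple root vectors, one for each simple root of $G^\vee$. So it respects principal $\mathfrak{sl}(2)$-triples, Kostant slices and Borel subgroups. It therefore preserves the Kostant sections and induces the same map $J_X^\vee\to J^\vee$. ∎

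Now assume $S_X\cong S^+\oplus(S^+)^*$. Then $S^+$ comes from a $W_X$-stable subset $\Theta^+$ with $\Theta=\Theta^+\sqcup-\Theta^+$. Indeed, an orbit $O=-O$ in $\Theta$ lies in the span of $\Sigma^\vee$, on which restriction to $\Xi$ is injective. It would give a self-dual constituent of $S_X$ of odd multiplicity. So the orbits come in pairs $\pm O$, and we pick one from each pair according to $S^+$.

The *Dirac–Higgs bundle* $\mathrm{DH}(S^+)$ on $\mathcal M_{G_X^\vee}$ has as fibers the first hypercohomology of the Higgs field $S^+_E\to S^+_E\otimes\mathbb L$. The determinant of this map is $\pm\mathrm{Pf}(a)$, which has simple zeros $x$. So the fiber is the sum of the cokernel lines $\ell_x(E)$.

A point $z\in Z$ is now the same as a set $I_z$ of zeros, namely those whose label lies in $-\Theta^+$. Let $\mathcal E$ be the line bundle on $\mathcal M_{G_X^\vee}\times_{\mathcal A^\natural}Z$ with fibers $\det\bigoplus_{x\in I_z}\ell_x(E)$. Its direct image on $\mathcal M_{G_X^\vee}$ is $\bigwedge^\bullet\mathrm{DH}(S^+)$. Let $\mathcal N$ be its restriction to the Kostant section, a line bundle on $Z$.

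Finally, a central cocharacter $\eta$ of $G_X$ defines a point $\eta(\mathbb L^{1/2})\in\mathcal P_X$, and hence a line bundle $\mathcal L_\eta$ on $\mathcal M_{G_X^\vee}$.

**7.3. Theorem.** *There is a central cocharacter $\eta$ of $G_X$, independent of $C$ and $\mathbb L$, such that*
$$\mathcal L\cong\mathcal L_\eta\otimes\mathcal E\otimes\mathcal N^{-1}.$$
*In particular, Zariski locally on $\mathcal A^\natural$,*
$$\mathrm{FM}(p_*\mathcal O_{\mathcal M})\cong\varphi_*\big(\mathcal L_\eta\otimes\textstyle\bigwedge^\bullet\mathrm{DH}(S^+)\big)[-d].$$
*If $G_X^\vee$ is semisimple, then $\mathcal L_\eta$ is trivial.*

*Proof.* The sheets labelled by $\Theta^+$ define a section $\mathfrak c^\circ\to\mathfrak R$. Let $Q^+$ be the pullback of $Q$. It is equivariant for the double cover of $\mathbf G_m$ which acts on the Kostant slice.

By Lemma 6.5, the sections of $Q^+$ form a torsor under the center of $G_X$. The double cover acts on them through a cocharacter. So for the point $z_+$ with $I_{z_+}=\varnothing$ we have $b(z_+)=\eta(\mathbb L^{1/2})$ with $\eta$ central.

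Let $(\tilde x,\nu_x)$ with $\nu_x\in\Theta^+$ represent the positive label at $x$. By transversality, $\langle\,\cdot\mid\nu_x\rangle$ is a local coordinate on $\widetilde C$ at $\tilde x$. The function (6.1) is the norm of its $\nu_x$-th power. So Lemma 6.4 gives a canonical isomorphism
$$b(z)\cong b(z_+)+\sum_{x\in I_z}\mathrm{AJ}(\tilde x,\nu_x).$$
By (7.1), the fiber of $\mathcal L\otimes\mathcal L_\eta^{-1}$ is therefore $\bigotimes_{x\in I_z}\nu_x(E)_{\tilde x}$.

The fiber of $J_X^\vee$ at $x$ is the product of a unipotent group and the center of a Levi subgroup. Evaluation at $\tilde x$ is the projection to this center. The center acts through $\nu_x$ on the generalized kernel of the Higgs field in $S^+$. Hence $J_X^\vee$ acts through $\nu_x$ on the cokernel line. With $E_0$ the Kostant section, we obtain
$$\ell_x(E)=\nu_x(E)_{\tilde x}\otimes\ell_x(E_0).$$
These identifications are canonical, so they hold in families. This proves the first formula. The second follows because $Z$ is finite over $\mathcal A^\natural$, so that $\mathcal N$ is trivial locally on $\mathcal A^\natural$. ∎

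## 8. Concluding remarks

We return to Hitchin's example $X=\mathrm{GL}(2n)/\mathrm{GL}(n)\times\mathrm{GL}(n)$. Its spherical roots are $\alpha_n$ and the sums $\alpha_i+\alpha_{2n-i}$ with $i<n$. So $G_X^\wedge=\mathrm{GL}(2n)$, which folds to $G_X^\vee=\mathrm{Sp}(2n)$. The two divisors moved by $\alpha_n$ give $S_X=\mathbb C^{2n}\oplus\mathbb C^{2n}$, and $\eta=0$. Thus Theorem 7.3 yields the sheaf proposed in [Hit16], normalized along the Kostant section.

The twist by $\mathcal N$ is forced by this normalization, since $\mathcal L$ is trivial along the Kostant section.

Finally, the proof of Theorem 7.3 produces a section of $\chi$ over $\mathfrak c^\circ$ whose moment lies in the Kostant slice. As $M$ is affine, it extends to $\mathfrak c$. So $T^*X\to\mathfrak c$ has a section of Kostant type whenever $G_X^\wedge=G^\vee$ and $S_X$ is polarizable. That polarizability should provide a section is another prediction of [HLM24].

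## References

[BLV86] M. Brion, D. Luna, Th. Vust, *Espaces homogènes sphériques*, Invent. Math. **84** (1986), 617–632.

[BS16] D. Baraglia, L. Schaposnik, *Real structures on moduli spaces of Higgs bundles*, Adv. Theor. Math. Phys. **20** (2016).

[BZSV24] D. Ben-Zvi, Y. Sakellaridis, A. Venkatesh, *Relative Langlands duality*, arXiv:2409.04677.

[CZ17] T.-H. Chen, X. Zhu, *Geometric Langlands in prime characteristic*, Compos. Math. **153** (2017), 395–452.

[DG02] R. Donagi, D. Gaitsgory, *The gerbe of Higgs bundles*, Transform. Groups **7** (2002), 109–153.

[DP12] R. Donagi, T. Pantev, *Langlands duality for Hitchin systems*, Invent. Math. **189** (2012), 653–735.

[Hit16] N. Hitchin, *Higgs bundles and characteristic classes*, Arbeitstagung Bonn 2013, Progr. Math. **319**, Birkhäuser, 2016.

[HLM24] T. Hameister, Z. Luo, B. Morrissey, *Relative Dolbeault geometric Langlands via the regular quotient*, arXiv:2409.15691.

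[HM] T. Hameister, B. Morrissey, *The Hitchin fibration for symmetric pairs*, preprint.

[KN79] G. Kempf, L. Ness, *The length of vectors in representation spaces*, Lecture Notes in Math. **732**, Springer, 1979, 233–243.

[Kno90] F. Knop, *Weylgruppe und Momentabbildung*, Invent. Math. **99** (1990), 1–23.

[Kno94] F. Knop, *The asymptotic behavior of invariant collective motion*, Invent. Math. **116** (1994), 309–328.

[Kno96] F. Knop, *Automorphisms, root systems, and compactifications of homogeneous varieties*, J. Amer. Math. Soc. **9** (1996), 153–174.

[KS17] F. Knop, B. Schalke, *The dual group of a spherical variety*, Trans. Moscow Math. Soc. **78** (2017), 187–216.

[Lun73] D. Luna, *Slices étales*, Mém. Soc. Math. France **33** (1973), 81–105.

[Lun01] D. Luna, *Variétés sphériques de type A*, Publ. Math. IHÉS **94** (2001), 161–226.

[Ngô10] B. C. Ngô, *Le lemme fondamental pour les algèbres de Lie*, Publ. Math. IHÉS **111** (2010), 1–169.

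[Sch80] G. Schwarz, *Lifting smooth homotopies of orbit spaces*, Publ. Math. IHÉS **51** (1980), 37–135.

[Sja98] R. Sjamaar, *Convexity properties of the moment mapping re-examined*, Adv. Math. **138** (1998), 46–91.

[SW22] Y. Sakellaridis, J. Wang, *Intersection complexes and unramified L-factors*, J. Amer. Math. Soc. **35** (2022), 799–910.

[Tel21] C. Teleman, *The rôle of Coulomb branches in 2D gauge theory*, J. Eur. Math. Soc. **23** (2021).
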